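\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\numberwithin{equation}{section}

\newcommand{\Int}{\mathop{\mathrm{Int}}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\sqrt{-1}\,}

\begin{document}

\title[Simplifying generic maps to the $2$--sphere]{Simplifying generic maps to the $2$--sphere by means of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Saeki proved that every map of a closed connected $n$--dimensional manifold, $n \geq 3$, to $S^2$ can be deformed to a stable map whose folds all have the middle absolute index, which has at most one cusp, and which for even $n$ is injective on its singular point set. We give a simpler proof. After Levine's elimination of cusps, it uses three modifications of a map, each given by a formula, and one combinatorial observation: when the image of the folds of lowest index is a closed braid, its word can be rewritten by all the relations of the symmetric group. One argument covers all indices and all dimensions.
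\end{abstract}

\maketitle

\section{Introduction}\label{section1}

A Morse function on a closed manifold $M$ has critical points of every index in which $M$ has homology. For a generic map of $M$ to a surface, critical points give way to curves of folds, interrupted by cusps, and each fold has an absolute index (see \S\ref{section2}). One might expect the topology of $M$ to force many indices here as well.

Saeki \cite[Theorem~4.3]{S} showed that this does not happen when the target is $S^2$. If $M$ is connected and of dimension $n \geq 3$, then each homotopy class contains a stable map with at most one cusp whose folds all have absolute index $\lfloor (n-1)/2 \rfloor$. For even $n$, the map can also be made injective on its singular point set.

His proof starts from Levine's elimination of cusps \cite{Lev} and from the elimination of definite folds \cite{Sa, Sa2}. It then adapts two algorithms that Baykur and Saeki \cite{BS} developed in dimension $4$. These rest on a list of moves from Cerf theory: flips, unflips, cusp merges, moves of types II and III, cusp--fold crossings, and the composite exchange and criss-cross moves. Some of the moves require connected fibers, and dimension $4$ needs a separate discussion. For oriented $4$--manifolds, Williams \cite[\S3]{W} has a shorter way to an embedded singular value set, but it starts from a map without definite folds and does not bound the number of cusps. This suggests the following.

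\begin{problem}
Find a direct proof that treats all indices and dimensions at once.
\end{problem}

We give such a proof; the statement is Theorem~\ref{thm1}. Apart from Levine's theorem, it uses only standard differential topology. The image of the folds of lowest absolute index has a preferred side, its front. We can push an arc toward its front, insert a curl, and raise the index of a circle that faces an empty disk. The first two operations let us throw an arc over a pole of $S^2$, and thus turn the image into a closed braid. The main observation is that \emph{the same throw yields the relations of the symmetric group on braid words} (Lemma~\ref{lem:words}). Every permutation has a word containing the first generator at most once, so the strands can be removed one by one. We need no exchange or criss-cross move, no triple point move, no unflip, and no connectedness of fibers. The elimination of definite folds is simply the first step of the induction.

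Several ideas are borrowed. The induction on the index is that of \cite{S}. Braid position goes back to Alexander \cite{A}; its use for folds, with strands swung over a pole and the resulting curls removed, is from \cite{BS}. Pushing is the rearrangement of critical values in families \cite{Cerf}; compare \cite[\S2]{W}. The effects of Lemmas~\ref{lem:curl} and \ref{lem:invert} are obtained by sequences of moves in \cite[\S4]{S} and, for definite folds, in \cite[\S2]{Sa2}. What we add is the reduction to the symmetric group, and formulas that prove these two lemmas directly.

In \S\ref{section2} we fix the terminology. In \S\ref{section3} we construct the three modifications and derive the moves for diagrams. In \S\ref{section4}, which is purely combinatorial, we prove the theorem.

Manifolds and maps are of class $C^\infty$, and $M$ is always closed, connected and of dimension $n \geq 3$. It need not be orientable. We write $S(f)$ for the singular point set of a map $f$.

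\section{Generic maps and their folds}\label{section2}

\begin{defn}
A singular point of $f : M \to S^2$ is a \emph{fold} or a \emph{cusp} if, in suitable local coordinates, $f$ is given by
$$(t, a, b) \mapsto (t, |b|^2 - |a|^2) \quad \text{or} \quad (t, x, a, b) \mapsto (t, x^3 - tx + |b|^2 - |a|^2),$$
respectively. Here $t, x \in \R$, while $a$ and $b$ are vectors. In both cases the \emph{absolute index} is the smaller of the dimensions of $a$ and $b$. The singular values of the cusp model bound a \emph{wedge}, which opens in the positive $t$--direction.
\end{defn}

\begin{defn}
The map $f$ is \emph{generic} if its singular points are folds and cusps. It is \emph{stable} if, in addition, the only multiple points of $f|_{S(f)}$ are transverse double points of fold images. It is \emph{image simple} if it is generic and $f|_{S(f)}$ is a topological embedding; such a map is stable.
\end{defn}

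For a generic map, $S(f)$ is a closed $1$--manifold that meets each fiber in a finite set. A small perturbation makes the map stable without changing the number of cusps or the indices \cite{GG}. We make such perturbations, and put curves in $S^2$ in general position, without comment.

Let $C$ be an arc or a circle of folds, and extend $f|_C$ to an immersion $e$ of a neighborhood of $C \times \{0\} \subset C \times \R$ into $S^2$. By the Morse lemma with parameters, there are Euclidean vector bundles $E_\pm$ over $C$ and a tubular neighborhood of $C$, contained in $E_- \oplus E_+$, on which
\begin{equation}\label{eq:normal}
f(t, a, b) = e(t, |b|^2 - |a|^2), \qquad t \in C,\ a \in E_-,\ b \in E_+.
\end{equation}

Our starting point, as in \cite{S}, is the following classical result.

\begin{thm}[Levine \cite{Lev}]\label{thm:Levine}
Every map $M \to S^2$ is homotopic to a generic map with at most one cusp.
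\end{thm}

If $a \in \R^j$ in the cusp model, then the adjacent folds have indices $j$ and $j+1$. If there is only one cusp, these folds belong to the same arc and so have the same absolute index. This forces $2j = n-2$. Thus a single cusp occurs only for even $n$, and then the cusp and the adjacent folds have absolute index $(n-2)/2$.

\begin{defn}
Fix an integer $i$ with $0 \leq 2i \leq n-2$. A stable map $f : M \to S^2$ is \emph{$i$--admissible} if it has at most one cusp and no folds of absolute index less than $i$. We denote by $S_i$ the closure of the set of folds of absolute index $i$. It is a union of components of $S(f)$.

Along $S_i$ we choose (\ref{eq:normal}) so that $E_-$ has rank $i$ and $E_+$ has rank $n-1-i \geq i+1$. The side of the fold image where $|b|^2 - |a|^2 < 0$ is its \emph{front}, and the other side is its \emph{back}. If the cusp lies on $S_i$, the front of both branches is the outside of the wedge. We orient $f(S_i)$ so that its front is on the left.
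\end{defn}

\section{Diagrams and three modifications}\label{section3}

In this section $f$ is $i$--admissible. We first recall how critical values are lowered.

Let $E_\pm$ be Euclidean vector bundles over a manifold $B$, and define $g_0 : E_- \oplus E_+ \to B \times \R$ by $g_0(t, a, b) = (t, |b|^2 - |a|^2)$. We write $h$ for the coordinate on $\R$. Let $g : W \to B \times \R$ be a map, and suppose that an open subset of $W$ is identified with a neighborhood of the zero section so that $g = g_0$ there. For a compact submanifold $K \subset B$ and $T > 0$, put
$$L = \{(t, a, 0) \mid t \in K,\ |a|^2 \leq T\}.$$
A \emph{thimble over $K$ of depth $T$} is an embedding $\iota : L \to W$ with $g \circ \iota = g_0$ that is the given identification near $K$ and takes $L \setminus K$ to regular points of $g$.

\begin{lem}\label{lem:lower}
A thimble extends to an open embedding of a neighborhood of $L$, still with $g \circ \iota = g_0$. If $\lambda : B \to [0, T)$ is supported sufficiently near $K$, then a homotopy supported in this neighborhood changes $g$ to $(t, h')$, where $h'$ has no fiberwise critical points off the zero section and equals $|b|^2 - |a|^2 - \lambda(t)$ near it.
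\end{lem}

\begin{proof}
Off the zero section, let $v_0$ be the multiple of the vector field $(a, -b)$ that lifts $-\partial/\partial h$. It is tangent to $L$. By a partition of unity, $-\partial/\partial h$ has a lift $v$ near $\iota(L \setminus K)$ that extends $\iota_* v_0$ and equals $v_0$ near $K$. Extend the identification near $K$ by matching the flows of $v_0$ and $v$. The result is a local diffeomorphism extending $\iota$, hence an embedding near $L$. Now put
\begin{equation}\label{eq:lower}
h' = |b|^2 - |a|^2 - \lambda(t)\, \varphi(|a|^2)\, \psi(|b|^2).
\end{equation}
Here $\varphi$ and $\psi$ are nonincreasing and equal to $1$ near $0$, the support of $\psi$ is small, that of $\varphi$ lies in $[0, T)$, and $|\varphi'| \max \lambda < 1$. The derivative of $h'$ with respect to $|b|^2$ is positive and that with respect to $|a|^2$ is negative, so there are no other critical points.
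\end{proof}

\begin{lem}[Pushing]\label{lem:push}
Let $B$ be an open interval or a circle, and let $B \times \R$ be embedded in $S^2$. Suppose that $f$ maps an arc or circle $C \subset S_i$ of folds diffeomorphically onto $B \times \{0\}$, with front $h < 0$. Let $\lambda : B \to [0, T)$ be a function such that the graph of $-\lambda$ misses the cusp value. Assume one of the following.
\begin{itemize}
\item[(a)] The support of $\lambda$ lies in a compact interval or circle $K \subset B$, and in $K \times [-T, 0)$ the field $-\partial/\partial h$ crosses every branch of $f(S_i)$ transversely from front to back. At a cusp value on $f(S_i)$, this means that it points into the wedge.
\item[(b)] The support of $\lambda$ is sufficiently near a single point $K \in B$ such that $K \times [-T, 0]$ misses the cusp value.
\end{itemize}
Then a homotopy of $f$ replaces $f(C)$ by the graph of $-\lambda$. The singular points, their types and the other singular values are unchanged.
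\end{lem}

We call (a) a \emph{push} and (b) a \emph{finger move}.

\begin{proof}
By Lemma~\ref{lem:lower} it suffices to find a thimble over $K$ of depth $T$. For $i = 0$ there is nothing to do. In case (a) we may assume that $-\partial/\partial h$ points into the wedge even if the cusp is not on $S_i$, by twisting the coordinates $(t, h)$ in a small disk about the cusp value.

Lift $-\partial/\partial h$ to a vector field $v$ on $f^{-1}(B \times \R) \setminus S(f)$. In the models (\ref{eq:normal}) near the folds, and in the half $t \leq 0$ of the cusp model, we take $v$ to be a combination of $\partial/\partial t$ and the gradient of the second component in the other variables. (For bundles, $\partial/\partial t$ refers to an orthogonal connection.) Both fields preserve $|a|\,|b|$.

An orbit of $v$ that ends in finite time converges to a singular point, because its limit set is a connected set of singular points in one fiber. If it ends at the cusp, it arrives through $t < 0$. In all cases it therefore finishes in one of the submanifolds $\{a = 0\}$ and $\{b = 0\}$. The union of these orbits is covered by countably many translates of these submanifolds under the flow. Each translate has codimension at least $i$ and is transverse to the fibers of $f$.

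Consider the bundle of $(i-1)$--spheres $\Sigma = \{t \in K,\ |a|^2 = \varepsilon,\ b = 0\}$ near $C$, and perturb it generically within the fibers of $f$. In case (b) it has dimension $i-1$, so it misses all the translates. In case (a) it has dimension $i$. An orbit that reaches a fold in $S_i$ comes from the front, so it finishes in $\{b = 0\}$, of codimension $n-1-i \geq i+1$. At the other folds both submanifolds have codimension at least $i+1$. Orbits that reach the cusp can start from only one sphere of $\Sigma$, which is handled as in case (b).

Thus all orbits from the perturbed $\Sigma$ continue to the level $h = -T$. We join them to the standard thimble near $C$ by a small fiber-preserving isotopy of a collar, and obtain the required thimble.
\end{proof}

\begin{defn}
A \emph{dot} is a component of $S_i$ that is mapped injectively onto the boundary of a closed disk lying in front of it, where the disk contains no image of any other point of $S_i$. A dot may contain the cusp. A \emph{left} (resp.\ \emph{right}) \emph{curl} of an oriented curve is a loop that bounds, on its left (resp.\ right), a disk with one convex corner whose interior misses the curve.
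\end{defn}

\begin{lem}[Curling]\label{lem:curl}
Near any fold in $S_i$ whose image is not a crossing, a homotopy of $f$ inserts a small right curl in $f(S_i)$. The only other change is one new circle of folds, whose image is embedded inside the curl. This circle has absolute index $i+1$ if $2i < n-2$, and is a dot if $2i = n-2$.
\end{lem}

\begin{proof}
By scaling, it suffices to modify the map $(t, x) \mapsto (X, Y) = (t, Q(x))$ on a compact subset of $\R \times \R^{n-1}$, where $Q = \sum \pm x_j^2$ has index $i$. As $n-1-i \geq 2$, we may assume that $Q$ begins with $x_1^2 + x_2^2$.

We first construct a loop of Morse functions. Choose a $C^0$--small function $\varphi_0$, supported near $1$, such that $x_1^2 + \varphi_0(x_1)$ is a Morse function with two minima and one maximum. Join it to $\varphi_1(x_1) = \varphi_0(-x_1)$ by compactly supported functions $\varphi_s$ with the latter property, raising the left minimum and lowering the right one so that their values cross just once. Put
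$$P_s(x) = Q(x) + \varphi_s(x_1)\, \psi(|x'|/r_s), \qquad x' = (x_2, \ldots, x_{n-1}),$$
where $\psi$ has compact support and equals $1$ on $[0, 1]$. If $2r_s^2 > \max|\varphi_s| \max|\psi'|$, then $P_s$ has no critical points off the $x_1$--axis. We can take $r_0 = r_1$ so small that $Q > 1/2$ and $P_0 > 1/2$ on the support of $P_0 - Q$. Rotating the $(x_1, x_2)$--plane through the angle $\pi$ preserves $Q$ and leads from $P_1$ back to $P_0$.

This gives a loop $P_s$, $s \in S^1$, of Morse functions equal to $Q$ outside a compact set. We parametrize it so that $P_s = P_0$ on an arc $J$. Along the loop, the two critical points of index $i$ are interchanged and their values cross once. The third critical point has index $i+1$ and the largest value.

Choose $\mu : S^1 \to (-1/2, \infty)$, with simple zeros, that is negative exactly on one subinterval of $J$. Take it so large outside $J$ that $\mu(s) + Q$ and $\mu(s) + P_s$ are positive on the support of $P_s - Q$ for all $s$. Regard $(s, h) \in S^1 \times [0, \infty)$ as polar coordinates on a disk $\Delta$ with center $h = \infty$. The curve $h = \mu(s)$ is a chord of $\Delta$. So we can embed $\Delta$ in the $(X, Y)$--plane in such a way that $Y = \kappa^2 (h - \mu(s))$ off the center, with $\kappa$ a smooth positive function. The source of our map is $\{(X, Y, x) \mid Q(x) = Y\}$. After dividing $x$ by $\kappa$, the map over the punctured disk therefore becomes
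$$(s, x) \mapsto (s, \mu(s) + Q(x)), \qquad \mu(s) + Q(x) \geq 0.$$

Replace $Q$ by $P_s$ in this formula, by a linear homotopy. The new singular values are given by the critical values of $\mu(s) + P_s$ in $h \geq 0$. Those of index $i$ form an arc that has the ends of the chord, makes one more turn about the center, and crosses itself once. The center is at its back, so this is a right curl. Those of index $i+1$ form a circle inside the curl. Its absolute index is $\min\{i+1, n-2-i\}$, and for $2i = n-2$ its front is the side of the center.
\end{proof}

\begin{lem}[Inverting a dot]\label{lem:invert}
If $2i < n-2$, then a homotopy of $f$ turns any dot into a circle of folds of absolute index $i+1$. The other singular points and values are unchanged.
\end{lem}

\begin{proof}
Push the dot $C$ inward to a small circle about a regular value. We identify its disk with the unit disk $D \subset \C \subset S^2$. Over $\Int D$, the map $f$ is then a projection $F \times \Int D \to \Int D$.

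The positive bundle in (\ref{eq:normal}) has rank at least $2$, so we can write it as $E_+ \oplus \R$, where $E_+$ now has rank $n-2-i$. Then $f$ has the form
\begin{equation}\label{eq:model}
f(s, x, a, b) = \exp(\ii s)\,(1 + |b|^2 - |a|^2 + \ii x), \qquad s \in S^1,\ x \in \R,
\end{equation}
near $C$. Indeed, the right hand side has a circle of folds with the same image and the same bundles, hence the same normal form.

We extend this model along $L = \{x = 0,\ b = 0,\ |a|^2 \leq 3/2\}$. For $i = 0$ we have $L = C$, so let $i > 0$. Let $\Sigma$ be the unit sphere bundle of $E_-$, and put $\rho = 1 - |a|^2$. Near $C$, the inclusion of $L \setminus C$ in $F \times \Int D$ has the form
$$(u, \rho) \mapsto (\ell_\rho(u),\ \rho \exp(\ii s(u))), \qquad u \in \Sigma,$$
where $\ell_\rho : \Sigma \to F$ embeds each fiber of $\Sigma$. Since $2 \dim \Sigma = 2i < \dim F$, such a map can be approximated by an embedding of the whole of $\Sigma$. So we can continue the family $\ell_\rho$ down to $\rho = -1/2$, with each fiber embedded, so that it is one fixed embedding $\ell$ for $|\rho| \leq 1/2$. The formula then embeds $L$ in $M$.

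Next we extend the function $s$ from $L$ to a neighborhood, so that $(s, f)$ is a submersion along $L \setminus C$. Near $C$ it is already given. For $|\rho| < 1/2$, take an extension from $\ell(\Sigma)$ that depends only on the point of $F$. In between, $f|_L$ is a submersion, and the requirement is that $s - \arg f$ vanish on $L$ with nonzero differential. This asks us to extend a nowhere zero section of the conormal bundle of $L$. That is possible, because its rank $n-1-i$ exceeds $\dim L = i+1$.

Define $x$ and $h$ near $L$ by $\exp(-\ii s) f = 1 + h + \ii x$. Then $L$ is a thimble of depth $3/2$ for the map $(s, x, h)$, with $B = S^1 \times (-\varepsilon, \varepsilon)$ and $K = S^1 \times \{0\}$. By Lemma~\ref{lem:lower}, the model (\ref{eq:model}) extends over a neighborhood of $L$.

Now replace $h$ by the function $h'$ of (\ref{eq:lower}), with $\lambda = 1 - c(x)$. Here $c$ is even, nondecreasing for $x \geq 0$, equal to $1$ outside a small interval, and equal to $x^2 - \gamma$ for $x^2 \leq 2\gamma$, where $0 < \gamma < 1/2$ is small. The new map is
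$$\exp(\ii s)\, \zeta, \qquad \zeta = 1 + h' + \ii x,$$
and $\zeta$ depends only on $x$, $|a|^2$ and $|b|^2$. At a zero of $\zeta$ we have $x = 0$, and $(a, b) \neq 0$ because $c(0) \neq 0$. So $\zeta$ is a submersion there, and the new map is regular. Elsewhere the map is $(s + \arg \zeta, |\zeta|)$ in polar coordinates. Its singular points are thus the critical points of $|\zeta|^2 = (1 + h')^2 + x^2$ in the variables $(x, a, b)$.

At such a point $1 + h' \neq 0$, since otherwise $x = 0$ and $\zeta = 0$. Hence $(a, b) = 0$ and $cc' + x = 0$. For $x > 0$ we have $cc' + x > 0$: this is clear where $c \geq 0$, and where $c < 0$ it equals $x(1 + 2c)$. By symmetry, $x = 0$. Near this critical point,
$$|\zeta|^2 = \gamma^2 + (1 - 2\gamma) x^2 + 2\gamma |a|^2 - 2\gamma |b|^2 + \cdots.$$
So the singular set in the model is just $C$, and it consists of folds of absolute index $\min\{i+1, n-2-i\} = i+1$.
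\end{proof}

From now on we do not keep track of dots or of folds of higher index.

\begin{defn}
A \emph{diagram} of $f$ is the oriented image $\Gamma$ of a union of components of $S_i$ such that all the other components of $S_i$ are dots. A change from $\Gamma$ to $\Gamma'$ is \emph{allowed} if every $i$--admissible map with diagram $\Gamma$ is homotopic to one with diagram $\Gamma'$. For example, isotopies of $S^2$ are allowed.
\end{defn}

\begin{lem}\label{lem:moves}
The following changes of $\Gamma$ are allowed.
\begin{enumerate}
\item Finger moves, and pushes for which condition \textup{(a)} holds with $\Gamma$ in place of $f(S_i)$.
\item Erasing a circle that bounds, in front of it, a disk disjoint from the rest of $\Gamma$.
\item Removing a left curl.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a bigon of $f(S_i)$, met by no other part of $f(S_i)$, lies in front of both its sides. Then it can be removed: push a side without the cusp across the other side, which is crossed from front to back.

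It follows that a dot can cross an arc of $\Gamma$ from front to back. Make a finger move of the arc into the disk of the dot. What is left of the disk is a bigon as above, and we push the finger across it. Up to isotopy, $\Gamma$ is unchanged and the dot is now behind the arc. Dots can also be shrunk and moved within the components of $S^2 \setminus \Gamma$ by isotopies.

(1) Before a finger move, move the dots off its path. Before a push, move the dots in $K \times [-T, 0]$ in the direction $-\partial/\partial h$ until they have left this set. They cross $\Gamma$ only from front to back. Then apply Lemma~\ref{lem:push}.

(2) Move all dots out of the disk. The circle is then a dot itself.

(3) Insert a small right curl on the loop by Lemma~\ref{lem:curl}. The disk of the left curl becomes a bigon of $\Gamma$ lying in front of both its sides, which we remove by (1). Both crossings disappear and an embedded arc remains.
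\end{proof}

\section{Stable maps into $S^2$}\label{section4}

We can now prove the theorem.

\begin{thm}[Saeki \cite{S}]\label{thm1}
Let $M$ be a closed connected manifold of dimension $n \geq 3$. Each homotopy class of maps $M \to S^2$ contains a stable map $f$ such that the following holds.
\begin{enumerate}
\item If $n$ is odd, then $f$ has no cusps and all its folds have absolute index $(n-1)/2$.
\item If $n$ is even, then $f$ is image simple, it has at most one cusp, and all its singular points have absolute index $(n-2)/2$.
\end{enumerate}
\end{thm}

Fix $i$ with $0 \leq 2i \leq n-2$. Our aim is to reduce any diagram $\Gamma$ to the empty one.

Choose poles of $S^2$ off $\Gamma$. An arc of $\Gamma$ transverse to the meridians is \emph{eastbound} or \emph{westbound} according to its orientation. Its front is then to the north or to the south, respectively. The cusp value counts as eastbound if the wedge opens due south and both branches are eastbound. If all of $\Gamma$ is eastbound, we call it a \emph{closed braid}.

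\begin{lem}\label{lem:throw}
Let $\beta$ be a westbound open arc of $\Gamma$ from $p$ to $q$ that makes less than a full turn. Suppose that $\Gamma$ is eastbound just before $p$, just after $q$, and wherever it lies due south of the closure of $\beta$. Then it is allowed to replace $\beta$ by an eastbound arc that descends from $p$ almost along a meridian, runs east near the south pole, and climbs to $q$ almost along a meridian.
\end{lem}

\begin{proof}
The meridians running south from $\beta$ cross $\Gamma$ only from front to back. So we can push $\beta$, except for two short end pieces, until it is nearer to the south pole than the rest of $\Gamma$. The two sides of the pushed arc are almost meridians. Slide its bottom across the pole and tilt its sides slightly, so that all three parts are eastbound.

If $\Gamma$ turns right at $p$, then the arc arriving at $p$ lies north of $\beta$. The new curve is embedded near $p$, and we straighten it by an isotopy. If $\Gamma$ turns left, then the arriving arc lies south of $\beta$. The descending side crosses it once and forms a small left curl, which we remove by Lemma~\ref{lem:moves}~(3). The same applies at $q$.
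\end{proof}

\begin{lem}\label{lem:braid}
Every diagram can be turned into a closed braid by allowed changes.
\end{lem}

\begin{proof}
By an isotopy, put $\Gamma$ in a lune between two meridians. By twisting small disks, make it eastbound near its crossings and its cusp value. The closures of the maximal westbound arcs are then finitely many disjoint graphs over intervals of longitude, with ends at distinct longitudes.

One of these arcs has no other to its south. Indeed, call the western end of an arc \emph{free} if no other of these arcs passes due south of it; the westernmost end is free. Let $\beta$ have the easternmost free end. If an arc passes south of $\beta$, then its western end lies south of $\beta$ too. The westernmost such end would be free, contrary to the choice of $\beta$.

Apply Lemma~\ref{lem:throw} to $\beta$. This removes one westbound arc and leaves the others unchanged, so we can repeat until none is left.
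\end{proof}

Cut a closed braid along a meridian that avoids the crossings and passes through the cusp value, if this lies on $\Gamma$. Number the positions of the strands $1, \ldots, k$ from north to south. Reading from west to east, we get a word in letters $\sigma_1, \ldots, \sigma_{k-1}$, where $\sigma_j$ is a crossing of the strands in positions $j$ and $j+1$. Sending $\sigma_j$ to the transposition $(j\ \, j+1)$ assigns a permutation to each word.

\begin{lem}\label{lem:words}
It is allowed to replace the word of a closed braid by any word with the same permutation.
\end{lem}

\begin{proof}
Write $u \to v$ if it is always allowed to replace a subword $u$ by $v$. Let $1$ be the empty word, and let $\bar{u}$ be $u$ read backward. An isotopy and a northward finger move give, respectively,
\begin{equation}\label{eq:easy}
\sigma_j \sigma_l \to \sigma_l \sigma_j \quad (|j - l| \geq 2), \qquad 1 \to \sigma_j^2.
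\end{equation}
In particular $1 \to \bar{u} u$ for every word $u$.

Put $\delta = \sigma_{k-1} \cdots \sigma_1$. We claim that
\begin{equation}\label{eq:swing}
\delta \bar{\delta} \to 1, \qquad \delta \sigma_{j+1} \bar{\delta} \to \sigma_j \quad (1 \leq j \leq k-2).
\end{equation}
In both words on the left, a strand leaves the southernmost position at a point $p$, climbs to the northernmost position, and returns to the southernmost position at a point $q$. By an isotopy, make it climb and return along meridians, slide its top across the north pole, and tilt its sides slightly. The arc from $p$ to $q$ is now westbound and makes less than a full turn, and the rest of $\Gamma$ is eastbound. Lemma~\ref{lem:throw} replaces it by an eastbound arc from $p$ to $q$ lying south of all the other strands. This proves (\ref{eq:swing}).

The rest is algebra. Put $u = \sigma_{k-1} \cdots \sigma_{j+1}$, which is empty for $j = k-1$. Then
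$$\sigma_j^2 \ \to\ \sigma_j \cdots \sigma_1 \sigma_1 \cdots \sigma_j \ \to\ \bar{u}\, \delta \bar{\delta}\, u \ \to\ \bar{u} u.$$
By descending induction on $j$, we get $\sigma_j^2 \to 1$ for all $j$. So the relations (\ref{eq:easy}) hold in both directions. The words modulo these relations form a group, and $\to$ is preserved by multiplication on either side.

In this group, the second relation of (\ref{eq:swing}) reduces to $\sigma_{j+1} \sigma_j \sigma_{j+1} \sigma_j \sigma_{j+1} \to \sigma_j$. That is, $r \to 1$ for $r = (\sigma_{j+1} \sigma_j)^3$. Conjugation by $\sigma_j$ gives $r^{-1} \to 1$, and multiplication by $r$ then gives $1 \to r$. We now have, in both directions, all the relations in the Coxeter presentation of the symmetric group \cite[\S6.2]{CM}.
\end{proof}

\begin{lem}\label{lem:dots}
Every $i$--admissible map is homotopic to one for which all components of $S_i$ are dots.
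\end{lem}

\begin{proof}
Start with $\Gamma = f(S_i)$. By Lemma~\ref{lem:braid} we may assume that it is a closed braid, say with $k \geq 1$ strands. Let $G$ be the group of permutations fixing $1$. It is generated by $\sigma_2, \ldots, \sigma_{k-1}$, and every permutation lies in $G$ or in $G \sigma_1 G$. By Lemma~\ref{lem:words} we may therefore assume that $\sigma_1$ occurs at most once in the word.

Consider the boundary of the region containing the north pole. If $\sigma_1$ does not occur, it is a circle, which we erase by Lemma~\ref{lem:moves}~(2). If $\sigma_1$ occurs once, it is a left curl, which we remove by Lemma~\ref{lem:moves}~(3). In both cases the result is isotopic to a closed braid with $k-1$ strands. By induction we reach the empty diagram.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm1}}]
By Theorem~\ref{thm:Levine}, the homotopy class contains a $0$--admissible map. Suppose that $f$ is $i$--admissible and $2i < n-2$. By Lemma~\ref{lem:dots} we may assume that $S_i$ consists of dots. Inverting them by Lemma~\ref{lem:invert} leaves only folds of absolute index at least $i+1$. By induction we obtain a stable map with at most one cusp, all of whose folds have absolute index $\lfloor (n-1)/2 \rfloor$.

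As we saw after Theorem~\ref{thm:Levine}, the cusp can occur only for even $n$, and then has absolute index $(n-2)/2$. This proves (1). For even $n$, apply Lemma~\ref{lem:dots} once more, with $i = (n-2)/2$. Then $S(f) = S_i$ consists of dots, so $f$ is injective on the compact set $S(f)$. This proves (2).
\end{proof}

\begin{rk}
The first relation in (\ref{eq:swing}) is the one that distinguishes the braid group of the sphere from that of the plane \cite{FV}. Finger moves can only add crossings to a braid; this relation is what lets us remove them again.
\end{rk}

\end{document}
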